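\documentclass[10pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Stepsize Schedules Cannot Replace Bias Correction\\ in Decentralized Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of an average of $n$ smooth, strongly convex costs over a network. Decentralized gradient descent (DGD) stores one vector per node, but it is biased when the local costs differ. Bias-corrected methods store additional vectors and converge linearly. The best known guarantee for DGD, obtained by lengthening its gossip phase, is $O(\ln^2(1/\epsilon))$ communication rounds for accuracy $\epsilon$. Existing impossibility results assume constant or convergent stepsizes. They leave open whether oscillating, long or negative stepsizes, which have recently improved other first-order methods, could make the correction unnecessary.

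We prove that they cannot. With arbitrary real stepsizes and arbitrary non-expansive gossip filters, DGD needs $\Omega(\sqrt{\kappa/(1-\beta)}\,\ln^2(1/\epsilon))$ communication rounds in the worst case, unless it uses polynomially many gradients in $1/\epsilon$. Here $\kappa$ is the condition number and $1-\beta$ is the spectral gap. The bound is tight in $\epsilon$ and $\beta$, and it follows from a bound that is tight for fixed $\kappa$ on every vertex-transitive network. With no restriction on the filters, $\Omega(\sqrt\kappa\ln^2(1/\epsilon))$ rounds of communication or computation are still necessary. Finally, plain DGD fails to converge linearly under every real stepsize sequence, already on two nodes. The hard instances do not depend on the stepsizes, so the results also hold for adaptive rules and for schedules chosen with hindsight.
\end{abstract}

\section{Introduction}
In many learning and estimation tasks the data are spread over devices that can talk only to their neighbors. The memory of a device is often as scarce as its bandwidth, so it matters how many model-sized vectors an algorithm has to keep.

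Suppose that node $i$ of an $n$-node network holds a smooth and strongly convex cost $f_i:\RR^d\to\RR$. The nodes seek the solution $x^\star$ of
\begin{align}\label{eq:prob}
\min_{x\in\RR^d}\quad \frac1n\sum_{i=1}^n f_i(x).
\end{align}
The local gradients sum to zero at $x^\star$, but they need not vanish individually. Their size $b^2=\frac1n\sum_i\|\nabla f_i(x^\star)\|^2$ measures the data heterogeneity.

The simplest algorithm for \eqref{eq:prob} is decentralized gradient descent (DGD) \cite{nedic2009,chen2012diffusion}, which alternates local gradient steps with averaging over neighbors. If $b>0$, a gradient step moves the nodes apart even when all of them are at $x^\star$. With a constant stepsize, DGD therefore converges only to a neighborhood of the solution \cite{yuan2016}. EXTRA \cite{shi2015}, Exact-Diffusion \cite{yuan2019}, NIDS \cite{li2019} and gradient tracking \cite{nedic2017,qu2018} cancel this effect with additional stored vectors, and they converge linearly. Without such vectors, the best known remedy is to gossip for longer and longer between gradient steps, which costs $O(\ln^2(1/\epsilon))$ rounds \cite{berahas2019}.

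The additional vectors are widely regarded as necessary for linear convergence, but this has been proved only for convergent stepsizes \cite{qu2018} and for time-invariant updates \cite{sundararajan2019}. Similar beliefs have turned out to be wrong once oscillating schedules were allowed. Long steps accelerate gradient descent without momentum \cite{altschuler2023}, and negative steps make gradient descent-ascent converge without optimism or extragradients \cite{shugart2025}. Negative steps are also a natural candidate here, because they can undo the disagreement created by earlier steps. This raises the following question. \textbf{Can some schedule of stepsizes and gossip rounds give DGD linear convergence, and if not, what is the best achievable rate?}

\subsection{Main Results}
We consider all {\em single-state methods}
\begin{align}\label{eq:method}
\vx^{(k+1)}=P_k(W)\,\vx^{(k)}-Q_k(W)\,\nabla f(\vx^{(k)}),\qquad P_k(1)=1,
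\end{align}
where $W$ is the weight matrix and $P_k,Q_k$ are real polynomials that may change at every iteration. Let $m_W(\epsilon)$ be the number of rounds that the best polynomial gossip scheme needs to compute one average to accuracy $\epsilon$. For non-expansive methods, which include DGD with any real stepsizes and any non-expansive gossip filters, we show that the optimal number $T$ of communication rounds satisfies
\begin{align}\label{eq:main}
\Omega\big(\sqrt\kappa\,\ln(1/\epsilon)\,m_W(\epsilon)\big)\;\le\;T\;\le\;O\big(\kappa\ln(1/\epsilon)\,m_W(\epsilon)\big)
\end{align}
on every walk-regular (for example, vertex-transitive) network, provided that at most $\epsilon^{-1/20}$ gradients are evaluated per node. The upper bound is known. The lower bound is new. It says that a single-state method has to pay for a complete averaging problem $\Omega(\sqrt\kappa\ln(1/\epsilon))$ times.

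\vspace{1mm}
\noindent\textbf{Comparison with bias-corrected methods.} On the worst networks with spectral gap $1-\beta$, the lower bound in \eqref{eq:main} equals $\Omega(\sqrt{\kappa/(1-\beta)}\ln^2(1/\epsilon))$. With additional memory, $O(\sqrt{\kappa/(1-\beta)}\ln(1/\epsilon))$ rounds suffice \cite{scaman2017,kovalev2020}. For fixed $\kappa$, the price of storing only one vector is thus exactly a factor of order $\ln(1/\epsilon)$.

\vspace{1mm}
\noindent\textbf{Beyond non-expansive methods and large networks.} Two further results address the remaining possibilities. Expansive filters with arbitrarily large coefficients do not remove the factor $\ln^2(1/\epsilon)$. Moreover, plain DGD does not converge linearly on any fixed walk-regular network with $\beta>0$. Table~\ref{tab} compares these statements with earlier work.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
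\textbf{Reference} & \textbf{Methods covered} & \textbf{Conclusion}\\ \midrule
\cite{qu2018} & DGD-like, convergent stepsizes & no linear convergence\\
\cite{sundararajan2019} & one state, linear and time-invariant & no exact convergence\\
\cite{scaman2017} & any memory & $\Omega\big(\sqrt{\kappa/(1-\beta)}\,\ln(1/\epsilon)\big)$ rounds\\ \midrule
\textbf{Corollary \ref{cor:gap}} & one state, non-expansive & $\Omega\big(\sqrt{\kappa/(1-\beta)}\,\ln^2(1/\epsilon)\big)$ rounds\\
\textbf{Theorem \ref{thm:general}} & one state, any coefficients & $\Omega\big(\sqrt\kappa\,\ln^2(1/\epsilon)\big)$ rounds and gradient steps in total\\
\textbf{Theorem \ref{thm:fixed}} & plain DGD, any stepsizes, fixed network & $\Omega\big(\sqrt\kappa\,\ln^{3/2}(1/\epsilon)\big)$ iterations\\
\bottomrule
\end{tabular}
\caption{\small Impossibility results and lower bounds for smooth, strongly convex costs.}
\label{tab}
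\end{table}

\subsection{Contributions}
Our contributions are as follows.
\begin{itemize}
\item We determine the communication complexity of non-expansive single-state methods on every walk-regular network, up to a factor that depends only on $\kappa$. For fixed $\kappa$, this shows that gradient steps separated by accelerated gossip are optimal among these methods.
\item We show that the worst-case cost of the whole class \eqref{eq:method} is $\Theta(\ln^2(1/\epsilon))$ for fixed $\kappa$ and $\beta$. For plain DGD we exhibit one two-node problem on which no stepsize sequence converges linearly.
\item We introduce a hard instance that reveals the solution only when the nodes are close to consensus. It reduces all three lower bounds to inequalities for polynomials.
\end{itemize}

\subsection{Related Works}
\noindent\textbf{Impossibility results.} The closest works are \cite{qu2018} and \cite{sundararajan2019}. Qu and Li \cite{qu2018} allow nonlinear update maps, but assume that the stepsize has a limit, and their proof shows that this limit must be zero. Sundararajan, Van Scoy and Lessard \cite[Sec.~2]{sundararajan2019} rule out linear time-invariant methods with one state by a transfer-function argument. The work \cite{jakovetic2014} proves a sublinear lower bound for DGD with polynomially decaying stepsizes. None of these arguments applies to oscillating coefficients.

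\vspace{1mm}
\noindent\textbf{Multi-round gossip.} Increasing the number of gossip rounds per gradient step was proposed in \cite{chenozdaglar2012,jakovetic2014}. The $O(\ln^2(1/\epsilon))$ guarantee for strongly convex costs is due to Berahas et al.\ \cite{berahas2019}, whose method is called NEAR-DGD$^+$. Chebyshev acceleration of the gossip phase is standard \cite{scaman2017}.

\vspace{1mm}
\noindent\textbf{Stepsize schedules.} The power of nonstandard schedules is demonstrated in \cite{altschuler2023,shugart2025}, and limits for centralized gradient descent are proved in \cite{ma2026}. In the centralized strongly convex setting, linear convergence is automatic and only its rate is in question.

\vspace{1mm}
\noindent\textbf{Lower-bound constructions.} We use Nesterov's chain \cite{nesterov2004}, modified so that small coordinates do not activate the next link, as in \cite{woodworth2016,carmon2020}. The distributed lower bounds of \cite{arjevani2015,scaman2017} split the chain between distant nodes. We instead give the whole chain to every node and switch it off whenever the nodes disagree.

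\subsection{Notations}
The matrices $\vx$ and $\nabla f(\vx)$ in $\RR^{n\times d}$ have rows $x_i^T$ and $\nabla f_i(x_i)^T$, and $\vx^\star=\one(x^\star)^T$. We write $\|\vx\|_n^2=\frac1n\sum_i\|x_i\|^2$. For a function $p$ on a set $S$ we write $\|p\|_S=\sup_S|p|$. Throughout, $\ell=\ln(1/\epsilon)$, $\mu=1/\kappa$ and $H=[\frac14,\frac12]$.

\section{Preliminaries and Assumptions}
\subsection{Weight Matrix}
\begin{assumption}[\sc Weight matrix]\label{ass:W}
The matrix $W\in\RR^{n\times n}$, $n\ge2$, is symmetric and doubly stochastic, and $\beta=\|W-\frac1n\one\one^T\|<1$. It is walk-regular: for every $t\ge1$, all diagonal entries of $W^t$ are equal.
\end{assumption}
Walk-regularity holds whenever the weighted network is vertex-transitive, as for rings, tori, hypercubes and Cayley expanders with their usual weights. Let $\Sigma$ be the set of eigenvalues of $W$ other than $1$. For $\lambda\in\Sigma$, let $E_\lambda$ be the spectral projector and $n_\lambda$ its rank. Since $E_\lambda$ is a polynomial in $W$, all its diagonal entries equal $n_\lambda/n$.

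The {\em consensus time} of the network is
\begin{align}
m_W(\delta)=\min\{\deg p:\ p(1)=1,\ \|p\|_\Sigma\le\delta\},\qquad 0<\delta<1.
\end{align}
Taking powers of $p$, and taking $p$ to be a rescaled Chebyshev polynomial, gives
\begin{align}\label{eq:mW}
m_W(\delta^s)\le s\,m_W(\delta)\quad(s=1,2,\ldots),\qquad m_W(\delta)\le\big\lceil \ln(2/\delta)/\sqrt{1-\beta}\,\big\rceil .
\end{align}

\subsection{Single-State Methods}
A {\em run} consists of $K$ iterations of \eqref{eq:method}. Iteration $k$ has stepsize $\gamma_k=Q_k(1)$ and uses $t_k=\max\{\deg P_k,\deg Q_k\}$ communication rounds, where constants have degree zero. We let
\[
T=\sum_{k<K}t_k,\qquad \bar T=\sum_{k<K}\max\{1,t_k\}\le T+K .
\]
Thus $T$ treats local steps as free, while $\bar T$ charges for them. The two forms of {\em plain DGD} are
\begin{align}\label{eq:dgd}
\vx^{(k+1)}=W\big(\vx^{(k)}-\gamma_k\nabla f(\vx^{(k)})\big)\qquad\mbox{and}\qquad \vx^{(k+1)}=W\vx^{(k)}-\gamma_k\nabla f(\vx^{(k)}).
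\end{align}
We call a run {\em non-expansive} if it satisfies one of the following conditions.
\begin{itemize}
\item[(N1)] For all $k$, $Q_k=\gamma_kP_k$ and $\|P_k\|_\Sigma\le1$. The stepsizes $\gamma_k\in\RR$ are unrestricted.
\item[(N2)] For all $k$ and all $h\in H$, $\|P_k-hQ_k\|_\Sigma\le1$.
\end{itemize}
Condition (N1) covers the first form of \eqref{eq:dgd}, local steps, NEAR-DGD$^+$ and Chebyshev gossip. Condition (N2) covers the second form of \eqref{eq:dgd} when $W\succeq0$ and $0\le\gamma_k\le2$.

\subsection{Assumptions}
An {\em instance} consists of the costs $f_1,\ldots,f_n$ and a starting point $\vx^{(0)}$.
\begin{assumption}[\sc Problem class]\label{ass:f}
Each $f_i$ is $\mu$-strongly convex with a $1$-Lipschitz gradient. In addition, $\|\vx^{(0)}-\vx^\star\|_n\le1$ and $b\le1$.
\end{assumption}
These are normalizations of the standard setting. We write $\cP_\kappa$ for this class, in arbitrary dimension. A run is {\em $\epsilon$-accurate} if $\|\vx^{(K)}-\vx^\star\|_n\le\epsilon$. The next statement is a fixed-horizon form of the guarantee in \cite{berahas2019}.

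\begin{proposition}[\sc Upper bound]\label{prop:upper}
Let $\epsilon\le1/(2\kappa)$, and let $P$ satisfy $P(1)=1$ and $\|P\|_\Sigma\le\epsilon^2$. The run with $P_k=Q_k=P$ and $K=\lceil\kappa\ln(2/\epsilon)\rceil$ satisfies (N1) and is $\epsilon$-accurate on every instance in $\cP_\kappa$. For a suitable $P$ it has $T=\bar T\le2K\,m_W(\epsilon)$.
\end{proposition}
\begin{proof}
The map $\vx\mapsto\vx-\nabla f(\vx)$ is a $(1-\mu)$-contraction. Since $\one^T\nabla f(\vx^\star)=0$, we have $\|P(W)\nabla f(\vx^\star)\|_n\le\epsilon^2$. Hence $\|\vx^{(k+1)}-\vx^\star\|_n\le(1-\mu)\|\vx^{(k)}-\vx^\star\|_n+\epsilon^2$, and the final error is at most $(1-\mu)^K+\kappa\epsilon^2\le\epsilon$. The bound on $T$ follows from \eqref{eq:mW}.
\end{proof}

\section{The Hard Instance and Its Transformation}\label{sec:instance}
The variable has two parts, $x=(u,y)$. The part $u$ carries the heterogeneity and records how much the nodes disagree. The part $y$ carries a chain of $J$ coordinates, which must be discovered one at a time and which is visible only while $u$ is small. A method that makes progress must therefore leave consensus and return to it about $J$ times.

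Fix a probability vector $\nu$ on $\Sigma$ and an integer $N$. Set $r=\sqrt\epsilon$ and $J=\lfloor\sqrt\kappa\,\ell/48\rfloor$, and assume that
\begin{align}\label{eq:params}
144\le\kappa\le N<\epsilon^{-1/8},\qquad J\le N,\qquad \ell\ge104 .
\end{align}
Then $\sqrt\kappa\,\ell/48\ge26$, so that
\begin{align}\label{eq:J}
J-1\ge\sqrt\kappa\,\ell/52 .
\end{align}

\noindent\textbf{Heterogeneous part.} Let $M=N+1$, and let $h_1,\ldots,h_M$ be the Chebyshev nodes of $H$. Define $G_\lambda=(\nu_\lambda n/n_\lambda)^{1/2}E_\lambda$ and $G=\sum_{\lambda\in\Sigma}G_\lambda$, and let $g_i\in\RR^n$ be the $i$th row of $G$. Then $\sum_ig_i=0$ and $\|g_i\|=1$. We take $u=(u_1,\ldots,u_M)$ with $u_s\in\RR^n$.

\vspace{1mm}
\noindent\textbf{Chain.} Let $q=1-6/\sqrt\kappa$ and $a_j=rN^{-2}q^j$. For $1\le j\le J$ define
\[
c_j=16\mu\sum_{l=j}^Ja_l,\qquad \theta_j=a_{j-1}-a_j-c_j,\qquad \psi_j(t)=\int_0^t\min\{a_j,\max\{s,0\}\}\,ds .
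\]
For $y\in\RR^J$, with the convention $y_0=a_0$, let $\phi(y)=\frac18\sum_{j=1}^J\psi_j(y_{j-1}-y_j-\theta_j)$.

\vspace{1mm}
\noindent\textbf{Local costs.} Fix a $C^2$ function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[4,\infty)$ and $|\chi'|,|\chi''|\le1$. (The quintic interpolant on $[1,4]$ has these properties.) The instance has $\vx^{(0)}=0$ and
\begin{align}\label{eq:instance}
f_i(u,y)=\sum_{s=1}^M\Big(\frac{h_s}2\|u_s\|^2-\frac{\langle g_i,u_s\rangle}{\sqrt M}\Big)+\mu\|y\|^2+\chi\Big(\frac{\|u\|^2+\|y\|^2}{r^2}\Big)\phi(y).
\end{align}

\begin{lemma}[\sc Admissibility]\label{lem:class}
Under Assumption~\ref{ass:W} and \eqref{eq:params}, the instance \eqref{eq:instance} belongs to $\cP_\kappa$. Its solution is $u^\star=0$, $y^\star=(a_1,\ldots,a_J)$, and $a_J>\epsilon$. (See Appendix~\ref{app:class} for the proof.)
\end{lemma}

We now pass to the eigenbasis of $W$. For a function $p(\lambda,h)$, let
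\[
\|p\|_\nu^2=\frac1M\sum_{s=1}^M\sum_{\lambda\in\Sigma}\nu_\lambda\,p(\lambda,h_s)^2,\qquad\mbox{and put}\qquad S_k(\lambda,h)=P_k(\lambda)-hQ_k(\lambda).
\]

\begin{lemma}[\sc Transformed recursion]\label{lem:rec}
In any run on \eqref{eq:instance}, all nodes have the same $y$-part $y^{(k)}$, and the $u$-part of every node has norm $\|e_k\|_\nu$, where $e_0=0$, $y^{(0)}=0$ and
\begin{subequations}
\begin{align}
e_{k+1}&=(S_k-\sigma_kQ_k)\,e_k+Q_k,\label{eq:e}\\
y^{(k+1)}&=y^{(k)}-\gamma_k\big((2\mu+\sigma_k)\,y^{(k)}+\chi_k\nabla\phi(y^{(k)})\big).\label{eq:y}
\end{align}
\end{subequations}
The scalars satisfy $0\le\chi_k\le1$ and $|\sigma_k|\le N^{-3/2}$, and both vanish if $\|e_k\|_\nu\ge2r$. (See Appendix~\ref{app:rec} for the proof.)
\end{lemma}

Call an iteration $k<K$ {\em active} if $\|e_k\|_\nu<2r$. If $k<k'$ are consecutive active iterations, we call $\{k,\ldots,k'-1\}$ a {\em window}. Different windows are disjoint. A window is {\em moving} if it contains a stepsize with $|\gamma_l|>N^{-2}$.

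\begin{lemma}[\sc Progress lemma]\label{lem:progress}
Every $\epsilon$-accurate run on \eqref{eq:instance} with $K\le N$ has at least $J-1$ moving windows. (See Appendix~\ref{app:progress} for the proof.)
\end{lemma}

It remains to show that a moving window is expensive. To the window $\{k,\ldots,k'-1\}$ we attach the polynomials
\begin{align}\label{eq:ABpi}
A=(S_k-\sigma_kQ_k)\prod_{k<l<k'}S_l,\qquad B=\sum_{k\le l<k'}Q_l\prod_{l<l'<k'}S_{l'},\qquad \pi(h)=\prod_{k\le l<k'}(1-\gamma_lh).
\end{align}
The polynomial $B$ is the disagreement that the heterogeneity creates inside the window. Its degree in $\lambda$ is at most the number of rounds spent in the window.

\begin{lemma}[\sc Window lemma]\label{lem:window}
Every window satisfies
\begin{align}\label{eq:window}
\|B\|_\nu\le2r\big(1+\|A\|_{\mathrm{supp}(\nu)\times H}\big)\qquad\mbox{and}\qquad hB(1,h)=1-\pi(h).
\end{align}
If the window is moving, then $\|1-\pi\|_H>N^{-6}$. (See Appendix~\ref{app:window} for the proof.)
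\end{lemma}

\begin{remark}[\sc Interpretation]
Unless $A$ is large, $B$ is small on the spectrum and not small at $\lambda=1$. After normalization it is therefore an accurate averaging filter, built from the rounds of a single window. The last claim of Lemma~\ref{lem:window} is what defeats negative stepsizes. Signed steps can cancel for one curvature $h$, but a polynomial with only real zeros cannot stay close to $1$ on a whole interval unless all the steps are small.
\end{remark}

\section{Lower Bounds: Non-Expansive Scenario}
We first choose the weights $\nu$ so that averaging is as hard as possible.

\begin{lemma}[\sc Least favorable weights]\label{lem:nu}
There is a probability vector $\nu$ on $\Sigma$ such that $\sum_\lambda\nu_\lambda p(\lambda)^2\ge N^{-2}p(1)^2$ for every real polynomial $p$ of degree less than $m_W(1/N)$.
\end{lemma}
\begin{proof}
By homogeneity it suffices to consider the convex set of such polynomials with $p(1)=1$. On this set $\max_\nu\sum_\lambda\nu_\lambda p(\lambda)^2=\|p\|_\Sigma^2>N^{-2}$. The sum is convex in $p$ and linear in $\nu$, and $\nu$ ranges over a compact simplex. The minimax theorem \cite{sion1958} gives the claim.
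\end{proof}

\begin{theorem}[\sc Communication lower bound]\label{thm:main}
Let $W$ satisfy Assumption~\ref{ass:W}, and let $144\le\kappa\le\epsilon^{-1/21}$. There is an instance in $\cP_\kappa$, depending only on $W$, $\kappa$ and $\epsilon$, on which every non-expansive $\epsilon$-accurate run with $K\le\epsilon^{-1/20}$ satisfies
\begin{align}
T\ \ge\ \frac{1}{1100}\,\sqrt\kappa\,\ln(1/\epsilon)\,m_W(\epsilon).
\end{align}
(See Appendix~\ref{app:main} for the proof.)
\end{theorem}

Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} give \eqref{eq:main} for all sufficiently small $\epsilon$, where the threshold depends only on $\kappa$. To express the bound through the spectral gap, let $C$ be the cyclic shift on an even number $n\ge4$ of nodes, and set
\begin{align}\label{eq:ring}
W_{n,\beta}=\frac\beta2\,(C+C^T)+\frac{1-\beta}n\,\one\one^T .
\end{align}
This matrix satisfies Assumption~\ref{ass:W} with the given $\beta$, and $\Sigma=\{\beta\cos(2\pi s/n):1\le s<n\}$.

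\begin{corollary}[\sc Dependence on the spectral gap]\label{cor:gap}
Let $\beta\in[\frac12,1)$ and $W=W_{n,\beta}$ with $n\ge4\ell/\sqrt{1-\beta}$. Under the hypotheses of Theorem~\ref{thm:main},
\begin{align}
T\ \ge\ \frac1{4400}\sqrt{\frac{\kappa}{1-\beta}}\;\ln^2(1/\epsilon).
\end{align}
\end{corollary}
\begin{proof}
Let $p(1)=1$, $\|p\|_\Sigma\le\epsilon$ and $m=\deg p$. We show that $m\ge\ell/(4\sqrt{1-\beta})$. This is clear if $m>n/(4\pi)$. Otherwise, every angle $\vartheta$ is within $2\pi/n$ of an angle that corresponds to a point of $\Sigma$. Applying (F2) of Appendix~\ref{app:prelim} to $p(\beta\cos\vartheta)$ gives $\|p\|_{[-\beta,\beta]}\le\epsilon+\frac12\|p\|_{[-\beta,\beta]}$. Since $\operatorname{arccosh}(1/\beta)\le2\sqrt{1-\beta}$, (F1) yields $1\le2\epsilon\exp(2m\sqrt{1-\beta})$, and the claim follows.
\end{proof}

By Proposition~\ref{prop:upper} and \eqref{eq:mW}, the dependence on both $\epsilon$ and $\beta$ in Corollary~\ref{cor:gap} is optimal.

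\begin{remark}[\sc Adaptive stepsizes]\label{rem:adaptive}
The instance is fixed before the coefficients are chosen. All our lower bounds therefore hold for coefficients selected by line search, at random, or with full knowledge of the instance. They also hold when every node applies the same deterministic rule to the inner products among its own past iterates and gradients, as in local Barzilai--Borwein, normalized or clipped steps. Indeed, by the representation in Appendix~\ref{app:rec} and walk-regularity, these inner products are the same at all nodes, so all nodes choose the same coefficients.
\end{remark}

\section{Lower Bounds: Unrestricted Scenario}
If the filters may be expansive, the factor $A$ in \eqref{eq:window} can be huge. A small disagreement prepared in advance can then be amplified so that it cancels $B$, and an individual moving window can be short. We show that the total amplification of an accurate run is at most exponential in its length, so this does not help on average.

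\begin{theorem}[\sc Arbitrary coefficients]\label{thm:general}
Let $\beta\in[\frac12,1)$ and $144\le\kappa\le\epsilon^{-1/21}$. There are a network $W_{n,\beta}$ and an instance in $\cP_\kappa$ on which every $\epsilon$-accurate run of \eqref{eq:method} satisfies
\begin{align}
\bar T\ \ge\ \frac1{3500}\,\sqrt\kappa\,\ln^2(1/\epsilon).
\end{align}
(See Appendix~\ref{app:general} for the proof.)
\end{theorem}

Together with Proposition~\ref{prop:upper}, this shows that for fixed $\kappa\ge144$ and $\beta\in[\frac12,1)$ the best worst-case error of a single-state method with budget $\bar T$ is $\exp(-\Theta(\bar T^{1/2}))$.

\section{Lower Bounds: Fixed-Network Scenario}
The networks in Corollary~\ref{cor:gap} and Theorem~\ref{thm:general} grow as $\epsilon$ decreases. This is unavoidable for general filters, since $m_W(\epsilon)\le n-1$ on a known network. Plain DGD can only tune its stepsizes, and for it a fixed network is enough.

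\begin{theorem}[\sc Plain DGD]\label{thm:fixed}
Let $W$ satisfy Assumption~\ref{ass:W} with $\beta>0$, and let $\kappa\ge144$. For every $\epsilon\le\epsilon_0(\kappa,\beta)$ there is an instance in $\cP_\kappa$ on which every $\epsilon$-accurate run of either form of \eqref{eq:dgd}, with arbitrary real stepsizes, satisfies
\begin{align}
K\ \ge\ \frac{\sqrt\kappa\,\ln^{3/2}(1/\epsilon)}{104\sqrt{\ln(12/\beta)}} .
\end{align}
(See Appendix~\ref{app:fixed} for the proof.)
\end{theorem}

\begin{corollary}[\sc No linear convergence]\label{cor:single}
For $W$ and $\kappa$ as in Theorem~\ref{thm:fixed}, there are a constant $c$ and a single instance on a separable Hilbert space, satisfying Assumption~\ref{ass:f}, on which plain DGD obeys $\|\vx^{(K)}-\vx^\star\|_n\ge\exp(-cK^{2/3})$ for every real stepsize sequence and every $K\ge1$.
\end{corollary}
\begin{proof}
Choose an integer $p_0\ge2$ with $e^{-p_0}\le\epsilon_0$. For each integer $p\ge p_0$, let $f_i^p$ be the costs from Theorem~\ref{thm:fixed} with $\epsilon=e^{-p}$. Define $f_i(x)=\sum_pp^{-2}f_i^p(p\,x_p)$ on the Hilbert direct sum of their domains, and start at $0$. Since $\sum_pp^{-2}<1$ and the values and gradients of $f_i^p$ at $0$ are uniformly bounded, the series converges and Assumption~\ref{ass:f} holds. The blocks evolve independently, and block $p$ is the run on $f^p$ scaled by $1/p$. Given $K$, choose $p=O(K^{2/3})$ so that the bound of Theorem~\ref{thm:fixed} exceeds $K$. The error in that block is larger than $e^{-p}/p$.
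\end{proof}

In particular, Corollary~\ref{cor:single} applies to two nodes with $w_{11}=w_{22}=\frac34$ and $w_{12}=w_{21}=\frac14$.

\section{Conclusion and Discussion}
We have shown that stepsize schedules cannot substitute for the additional state of bias-corrected methods. For fixed $\kappa$, non-expansive single-state methods need $\Theta(\ln(1/\epsilon)\,m_W(\epsilon))$ communication rounds on every walk-regular network, and the whole class \eqref{eq:method} has worst-case cost $\Theta(\ln^2(1/\epsilon))$ for fixed $\kappa$ and $\beta$.

Several gaps remain. Our bounds do not match in $\kappa$, where the lower bound has $\sqrt\kappa$ and the upper bound has $\kappa$. Theorem~\ref{thm:general} lacks the factor $(1-\beta)^{-1/2}$. For plain DGD on a fixed network, the optimal exponent of $\ln(1/\epsilon)$ lies between $3/2$ and $2$; the upper bound is Proposition~\ref{prop:upper} with $P(W)$ a power of $W$. The hard instances are not quadratic, and we do not know whether the bounds hold for quadratic costs. Finally, the results concern explicit gradient steps and communication through $W$. Methods that invert the local gradient or Hessian, such as zero-gradient-sum algorithms \cite{lu2012}, can encode the correction in the iterate itself and are outside our model.

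\appendix
\section{Polynomial Preliminaries}\label{app:prelim}
We collect four classical facts; see \cite{borwein1995}. They are stated on $I=[-1,1]$ and transfer to other intervals by an affine change of variable.

\vspace{1mm}
\noindent\textbf{(F1) Growth.} Let $p$ be a complex polynomial of degree at most $m$, and write $x\in\mathbb C$ as $x=(\zeta+\zeta^{-1})/2$ with $|\zeta|\ge1$. Then $|p(x)|\le|\zeta|^m\|p\|_I$. Here $|\zeta|\le2|x|+1$, and $|\zeta|=\exp(\operatorname{arccosh}|x|)$ for real $|x|\ge1$. In particular, $|\zeta|\le4$ for $x\in[1,2]$, and $|\zeta|\le6$ for $x=-3$.

\vspace{1mm}
\noindent\textbf{(F2) Derivatives.} A polynomial of degree at most $m$ satisfies $\|p'\|_I\le m^2\|p\|_I$ (Markov), and hence $\|p'\|_H\le8m^2\|p\|_H$. A trigonometric polynomial of degree at most $m$ satisfies $\|p'\|_\RR\le m\|p\|_\RR$ (Bernstein).

\vspace{1mm}
\noindent\textbf{(F3) Sampling.} Let $x_s=\cos\frac{(2s-1)\pi}{2M}$, $1\le s\le M=N+1$, be the Chebyshev nodes. A real polynomial of degree at most $N$ satisfies $\|p\|_I^2\le(2N+1)\frac1M\sum_sp(x_s)^2$. Indeed, if $p$ has Chebyshev coefficients $p_0,\ldots,p_N$, then the mean square equals $p_0^2+\frac12\sum_{j\ge1}p_j^2$, while $\|p\|_I\le\sum_j|p_j|$. We often use $\sqrt{2N+1}\le N$.

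\vspace{1mm}
\noindent\textbf{(F4) Products.} Let $p_1,\ldots,p_K$ be nonzero polynomials in two variables, let $R$ be a rectangle, and let $D$ be the sum of the degrees of all the $p_k$ in both variables. Then
\[
\prod_k\|p_k\|_R\le4^D\Big\|\prod_kp_k\Big\|_R .
\]
We recall the argument, which goes back to Mahler \cite{mahler1962}. Let $\mathcal M(p)$ be the geometric mean of $|p|$ with respect to the arcsine distribution in each variable. It is multiplicative, and it is at most the supremum norm. For $z=(\zeta+\zeta^{-1})/2$ with $|\zeta|\ge1$, the factor $x-z$ has geometric mean $|\zeta|/2$ and supremum norm at most $1+|z|\le2|\zeta|$ on $I$. So a univariate polynomial of degree $m$ satisfies $\|p\|_I\le4^m\mathcal M(p)$. Applying this in each variable in turn, and multiplying over $k$, proves the inequality.

\section{Analysis of the Hard Instance}
\subsection{Proof of Lemma \ref{lem:class}}\label{app:class}
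\begin{proof}
Since $16\mu=\frac49(1-q)^2$, we have $0<c_j\le\frac49(1-q)a_j\le a_j$. Since $a_{j-1}-a_j=(1-q)a_{j-1}$, it follows that
\begin{align}\label{eq:theta}
\theta_j\ge\tfrac59(1-q)a_{j-1}\ge a_{j-1}/\sqrt N .
\end{align}
The function $\phi$ is convex and nonnegative, with $\nabla^2\phi\preceq\frac12I$ wherever the Hessian exists. Its partial derivatives are
\begin{align}\label{eq:dphi}
\partial_j\phi(y)=\tfrac18\big(\psi_{j+1}'(y_j-y_{j+1}-\theta_{j+1})-\psi_j'(y_{j-1}-y_j-\theta_j)\big),
\end{align}
where the first term is absent for $j=J$. Hence $|\partial_j\phi|\le a_j/8$ and $\|\nabla\phi\|\le rN^{-3/2}/8$. Together with $\phi(0)\le a_0^2/8$, this gives
\begin{align}\label{eq:phibound}
0\le\phi(y)\le\tfrac12r^2N^{-3/2}\qquad\mbox{for }\|y\|\le2r .
\end{align}

Let $\tilde\chi(x)=\chi(\|x\|^2/r^2)$. It is supported on $\|x\|\le2r$ and satisfies $\|\nabla\tilde\chi\|\le4/r$ and $\|\nabla^2\tilde\chi\|\le18/r^2$. The Hessian of $\tilde\chi\phi$ is $\tilde\chi\nabla^2\phi$, which acts on $y$ only, plus a remainder of norm at most
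\[
\phi\,\|\nabla^2\tilde\chi\|+2\|\nabla\tilde\chi\|\,\|\nabla\phi\|\le10N^{-3/2}\le1/N\le\mu .
\]
The other terms of $f_i$ have curvature $h_s\in H$ in $u_s$ and $2\mu$ in $y$. Therefore $\mu I\preceq\nabla^2f_i\preceq(\frac12+3\mu)I\preceq I$ outside finitely many hyperplanes. As $\nabla f_i$ is continuous, $f_i$ is $\mu$-strongly convex with a $1$-Lipschitz gradient.

The point $(0,y^\star)$ has norm at most $rN^{-3/2}$, so $\tilde\chi=1$ near it. At this point the argument of $\psi_j$ equals $c_j\in(0,a_j]$. With $c_{J+1}=0$, \eqref{eq:dphi} gives $\partial_j\phi(y^\star)=\frac18(c_{j+1}-c_j)=-2\mu a_j$, so the $y$-gradient of $f_i$ vanishes. The $u_s$-gradient is $-g_i/\sqrt M$, which sums to zero over $i$. Hence $(0,y^\star)$ is the solution, $b=1$, and $\|\vx^{(0)}-\vx^\star\|_n\le1$. Finally, $q\ge\frac12$ implies $q^J\ge\exp(-12J/\sqrt\kappa)\ge\epsilon^{1/4}$, so $a_J\ge\epsilon^{3/4}N^{-2}>\epsilon$.
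\end{proof}

\subsection{Proof of Lemma \ref{lem:rec}}\label{app:rec}
\begin{proof}
Let $\sigma=2r^{-2}\chi'(\|x\|^2/r^2)\,\phi(y)$. By \eqref{eq:phibound}, $|\sigma|\le N^{-3/2}$. Differentiating \eqref{eq:instance} gives
\[
\nabla_{u_s}f_i=(h_s+\sigma)u_s-g_i/\sqrt M,\qquad \nabla_yf_i=(2\mu+\sigma)y+\tilde\chi(x)\nabla\phi(y).
\]
Both $\sigma$ and $\tilde\chi(x)$ depend only on $\|u\|$ and $y$, and both vanish when $\|u\|\ge2r$.

We show by induction that all nodes share the same $y$-part, and that the matrix whose rows are their $u_s$-parts is
\[
U_s^{(k)}=\frac1{\sqrt M}\sum_{\lambda\in\Sigma}e_k(\lambda,h_s)\,G_\lambda .
\]
This holds for $k=0$. If it holds for $k$, then $(E_\lambda)_{ii}=n_\lambda/n$ shows that the $u$-part of every node has norm $\|e_k\|_\nu$. So $\sigma$ and $\tilde\chi$ take common values $\sigma_k$ and $\chi_k$ at all nodes. Substituting into \eqref{eq:method}, and using $WG_\lambda=\lambda G_\lambda$, $W\one=\one$, $P_k(1)=1$ and $Q_k(1)=\gamma_k$, gives the claim for $k+1$ together with \eqref{eq:e}--\eqref{eq:y}.
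\end{proof}

\subsection{Proof of Lemma \ref{lem:progress}}\label{app:progress}
\begin{proof}
Split the ordered list of active iterations into groups, cutting at each moving window. If there are at most $J-2$ moving windows, there are at most $J-1$ groups. An inactive iteration multiplies $y$ by a scalar, so it does not enlarge the support of $y$. We show that each group enlarges the support by at most one coordinate.

Let $k_1$ and $k_2$ be the first and last iterations of the $j$th group, and suppose that $y^{(k_1)}$ is supported on the first $j-1$ coordinates. All stepsizes $\gamma_l$ with $k_1\le l<k_2$ satisfy $|\gamma_l|\le N^{-2}$. We claim that for $k_1\le l\le k_2$, the vector $y^{(l)}$ is supported on the first $j$ coordinates and
\[
|y_j^{(l)}|\le(l-k_1)N^{-2}a_j\le a_j/N .
\]
This holds for $l=k_1$. If it holds for $l$, then $y_j^{(l)}\le\theta_{j+1}$ by \eqref{eq:theta}, and \eqref{eq:dphi} shows that $\partial_{j'}\phi(y^{(l)})=0$ for all $j'>j$. So $y^{(l+1)}$ is supported on the first $j$ coordinates, whatever the value of $\gamma_l$. If moreover $l<k_2$, then \eqref{eq:y} gives
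\[
|y_j^{(l+1)}-y_j^{(l)}|\le N^{-2}\big(|y_j^{(l)}|+a_j/8\big)\le N^{-2}a_j .
\]
This proves the claim, and it shows that $y^{(k_2+1)}$ is supported on the first $j$ coordinates.

After at most $J-1$ groups we thus have $y_J^{(K)}=0$. The error is then at least $a_J>\epsilon$, so the run is not $\epsilon$-accurate.
\end{proof}

\subsection{Proof of Lemma \ref{lem:window}}\label{app:window}
\begin{proof}
The iterations strictly between $k$ and $k'$ are inactive, so their $\sigma_l$ vanish. Iterating \eqref{eq:e} gives $e_{k'}=Ae_k+B$. Since $\|e_k\|_\nu,\|e_{k'}\|_\nu<2r$, the inequality in \eqref{eq:window} follows. The identity follows by telescoping, because $S_l(1,h)=1-\gamma_lh$ and $Q_l(1)=\gamma_l$.

Now suppose that $\|1-\pi\|_H\le\eta$ with $\eta=N^{-6}$. Then no factor $1-\gamma_lh$ vanishes on $H$. Put $\xi_l=\gamma_l/(8-3\gamma_l)$. We have
\[
0<\frac{(1-\gamma_l/4)(1-\gamma_l/2)}{(1-3\gamma_l/8)^2}=1-\xi_l^2\le1,\qquad
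\prod_l(1-\xi_l^2)=\frac{\pi(\frac14)\,\pi(\frac12)}{\pi(\frac38)^2}\ge\Big(\frac{1-\eta}{1+\eta}\Big)^2\ge1-4\eta .
\]
Hence $|\xi_l|\le2N^{-3}$ for every $l$, and $|\gamma_l|=8|\xi_l|/|1+3\xi_l|\le32N^{-3}\le N^{-2}$. So the window is not moving.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
\begin{proof}
Let $N=\lfloor\epsilon^{-1/20}\rfloor$. Then $N\ge144$ and
\begin{align}\label{eq:N}
N^{-21}\le(N+1)^{-20}<\epsilon\le N^{-20}.
\end{align}
Consequently $\kappa\le N$, $r\le N^{-10}$, $\ell\ge21\ln144>104$ and $J\le\frac{21}{48}\sqrt N\ln N\le N$. So \eqref{eq:params} holds. Take the instance \eqref{eq:instance} with $\nu$ from Lemma~\ref{lem:nu}, and consider a non-expansive $\epsilon$-accurate run with $K\le N$. Fix a window, and let $\eta=\|1-\pi\|_H$.

\vspace{1mm}
\noindent\textbf{Bounding $A$.} We claim that $\|A\|_{\Sigma\times H}\le N(1+\eta)$. Under (N2), we have $|Q_k|=4|S_k(\cdot,\frac14)-S_k(\cdot,\frac12)|\le8$ on $\Sigma$, so $|A|\le1+8|\sigma_k|\le2$.

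Under (N1), let $\hat\pi(h)=\prod_{k<l<k'}(1-\gamma_lh)$. Then $|A|\le|\pi|+|\sigma_k|\,|\gamma_k\hat\pi|$ on $\Sigma\times H$. If $\gamma_k\ne0$, let $h_0$ be the point of $H$ closest to $1/\gamma_k$, and put $p(h)=\gamma_k(h-h_0)\hat\pi(h)$. On $H$ we have $|h-h_0|\le|h-1/\gamma_k|$, and so $|p|\le|\pi|$. Since $p(h_0)=0$ and $\deg p\le N$, the mean value theorem and (F2) give $\|\gamma_k\hat\pi\|_H\le\|p'\|_H\le8N^2\|\pi\|_H$. This bound is trivial if $\gamma_k=0$. Hence $|A|\le(1+8\sqrt N)\|\pi\|_H\le N(1+\eta)$, as claimed. By \eqref{eq:window},
\begin{align}\label{eq:Bupper}
\|B\|_\nu\le4rN(1+\eta).
\end{align}

\noindent\textbf{Short windows are not moving.} Suppose that the window uses fewer than $m_W(1/N)$ rounds. Then Lemma~\ref{lem:nu} applies to each $B(\cdot,h_s)$. Using (F3), the identity in \eqref{eq:window} and $h\le\frac12$, we get
\[
\|B\|_\nu\ge\frac1N\Big(\frac1M\sum_sB(1,h_s)^2\Big)^{1/2}\ge\frac{\|B(1,\cdot)\|_H}{N^2}\ge\frac{2\eta}{N^2}.
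\]
Together with \eqref{eq:Bupper}, this gives $\eta\le2N^{-7}(1+\eta)$, and so $\eta\le N^{-6}$. By Lemma~\ref{lem:window}, the window is not moving.

\vspace{1mm}
\noindent\textbf{Conclusion.} Every moving window thus uses at least $m_W(1/N)$ rounds, and $m_W(1/N)\ge m_W(\epsilon)/21$ by \eqref{eq:mW} and \eqref{eq:N}. Lemma~\ref{lem:progress} and \eqref{eq:J} give $T\ge\sqrt\kappa\,\ell\,m_W(\epsilon)/1092$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{app:general}
\begin{proof}
Let $N=\lfloor\epsilon^{-1/20}\rfloor$, so that \eqref{eq:params} and \eqref{eq:N} hold as before. If $\bar T>N$ we are done, because $\sqrt\kappa\,\ell^2\le441\sqrt N\ln^2N\le3500N$. So assume that $\bar T\le N$, and hence $K\le N$.

Take $W=W_{4M,\beta}$. The set $\Sigma$ contains the $M$ Chebyshev nodes of $[-\beta,\beta]$, and we let $\nu$ be uniform on them. Put $R=[-\beta,\beta]\times H$. Applying (F3) in each variable, every polynomial of degree at most $N$ in each variable satisfies
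\begin{align}\label{eq:sample2}
\|p\|_R\le(2N+1)\|p\|_\nu .
\end{align}
We extend the instance \eqref{eq:instance} by variables $v_1,\ldots,v_M\in\RR^n$. We add $\sum_s\frac{h_s}2\|v_s\|^2$ to every cost, and we start node $i$ at $v_s=g_i/(2\sqrt M)$. The extended instance is in $\cP_\kappa$, and the dynamics of $(u,y)$ are unchanged.

\vspace{1mm}
\noindent\textbf{Total amplification.} Let $\Phi=\prod_{l<K}S_l$. As in Appendix~\ref{app:rec}, the final $v$-part of every node has norm $\frac12\|\Phi\|_\nu$, while $v^\star=0$. So $\epsilon$-accuracy and \eqref{eq:sample2} give $\|\Phi\|_R\le2(2N+1)\epsilon\le1$. By (F4), $\prod_l\|S_l\|_R\le16^{\bar T}$.

No single factor can be very small. Indeed, $S_l(\lambda,0)=2S_l(\lambda,\frac14)-S_l(\lambda,\frac12)$ and $1/\beta\le2$, so (F1) gives $1=S_l(1,0)\le3\cdot4^{t_l}\|S_l\|_R$. Therefore $\Lambda_l=\max\{1,\|S_l\|_R\}$ satisfies $\Lambda_l\le12^{\max\{1,t_l\}}\|S_l\|_R$, and
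\begin{align}\label{eq:budget}
\prod_{l<K}\Lambda_l\le192^{\bar T}.
\end{align}

\noindent\textbf{Cost of a moving window.} Consider a moving window that uses $t$ rounds, and let $\Lambda$ be the product of its $\Lambda_l$. Since $\|Q_k\|_{[-\beta,\beta]}\le8\|S_k\|_R$, we have $\|A\|_R\le2\Lambda$. So \eqref{eq:window} and \eqref{eq:sample2} give $\|B\|_R\le6(2N+1)r\Lambda$. By Lemma~\ref{lem:window} and (F1),
\[
N^{-6}<\|1-\pi\|_H\le\tfrac12\,4^t\|B\|_R\le4^tN^2r\Lambda .
\]
Hence $4^t\Lambda\ge N^{-8}/r\ge\epsilon^{-1/10}$.

\vspace{1mm}
\noindent\textbf{Conclusion.} Multiply this inequality over $J-1$ moving windows, which exist by Lemma~\ref{lem:progress}. With \eqref{eq:budget} we obtain $768^{\bar T}\ge\exp((J-1)\ell/10)$. By \eqref{eq:J}, $\bar T\ge\sqrt\kappa\,\ell^2/(520\ln768)\ge\sqrt\kappa\,\ell^2/3500$.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}
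\begin{proof}
Let $N=\lceil\kappa\ell^2\rceil$. For small $\epsilon$, \eqref{eq:params} holds. If $K>N$ we are done, so assume that $K\le N$. Let $\nu$ be the point mass at an eigenvalue $\lambda$ with $|\lambda|=\beta$. At this eigenvalue, both forms of \eqref{eq:dgd} have
\[
S_l=\lambda(1-\alpha_lh),\qquad Q_l=\lambda\alpha_l,
\]
with $\alpha_l=\gamma_l$ for the first form and $\alpha_l=\gamma_l/\lambda$ for the second. In both cases $|\alpha_l|\ge|\gamma_l|$.

Consider a moving window with $t$ iterations, renumbered $0,\ldots,t-1$. We regard $B$ as a polynomial in $h$ and put $\Lambda=\prod_{l<t}(1+|\alpha_l|)$. Then $|A|\le\Lambda$ on $H$, so \eqref{eq:window} and (F3) give
\begin{align}\label{eq:Bsmall}
\|B\|_H\le4Nr\Lambda .
\end{align}
We bound $B$ from below by evaluating it on the imaginary axis, where every factor $1-\alpha_lh$ has modulus at least one.

\vspace{1mm}
\noindent\textbf{A recursion for $B$.} By \eqref{eq:ABpi}, $B=B_t$, where $B_0=0$ and $B_{l+1}=S_lB_l+Q_l$. The polynomials $z_l(h)=1-hB_l(h)$ have degree at most $l$ and satisfy
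\begin{align}\label{eq:z}
z_l(0)=1,\qquad z_{l+1}=\lambda(1-\alpha_lh)\,z_l+1-\lambda .
\end{align}
Let $l_0$ be the first index with $|\alpha_{l_0}|>N^{-2}$, and set $\Omega=2N^2(12/\beta)^t$. Apply (F1) to $\omega\mapsto z_{l_0}(\im\omega)$ on $[\Omega,2\Omega]$. The point $\omega=0$ corresponds to $x=-3$, so there is $\omega\in[\Omega,2\Omega]$ with $|z_{l_0}(\im\omega)|\ge6^{-t}$.

\vspace{1mm}
\noindent\textbf{Growth at $h=\im\omega$.} The numbers $d_l=|1-\im\alpha_l\omega|$ satisfy $d_l\ge\max\{1,|\alpha_l|\omega\}\ge(1+|\alpha_l|)/2$, and $d_{l_0}\ge2(12/\beta)^t$. We claim that
\begin{align}\label{eq:growth}
|z_l(\im\omega)|\ge6^{-t}(\beta/2)^{l-l_0}\prod_{l_0\le l'<l}d_{l'}\qquad\mbox{for }l_0\le l\le t .
\end{align}
This holds for $l=l_0$. If it holds for some $l<t$, then $\beta d_l|z_l|\ge2(\beta/12)^td_{l_0}\ge4$. By \eqref{eq:z}, $|z_{l+1}|\ge\beta d_l|z_l|-2\ge\frac\beta2d_l|z_l|$, which proves \eqref{eq:growth}.

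Taking $l=t$ shows that $|z_t(\im\omega)|\ge2$. Since $1+|\alpha_l|\le2$ for $l<l_0$, it also shows that $|z_t(\im\omega)|\ge(\beta/24)^t\Lambda$. Therefore
\begin{align}\label{eq:Blarge}
|1-z_t(\im\omega)|\ge\tfrac12(\beta/24)^t\Lambda .
\end{align}

\noindent\textbf{Conclusion.} The polynomial $1-z_t=hB$ has degree at most $t$. The map $x=8h-3$ sends $H$ to $[-1,1]$, and at $h=\im\omega$ we have $2|x|+1\le39\Omega$. So (F1) gives $|1-z_t(\im\omega)|\le\frac12(39\Omega)^t\|B\|_H$. Combining this with \eqref{eq:Bsmall} and \eqref{eq:Blarge} yields $(936\,\Omega/\beta)^t\ge1/(4Nr)$, that is,
\[
t^2\ln(12/\beta)+t\ln(1872N^2/\beta)\ \ge\ \ell/2-\ln(4N).
\]
For fixed $\kappa$ we have $\ln N=O(\ln\ell)$. If $t\le\frac12\sqrt{\ell/\ln(12/\beta)}$, the left side is at most $\ell/4+O(\sqrt\ell\,\ln\ell)$, which is impossible for $\epsilon\le\epsilon_0(\kappa,\beta)$. Hence every moving window has more than $\frac12\sqrt{\ell/\ln(12/\beta)}$ iterations. Lemma~\ref{lem:progress} and \eqref{eq:J} complete the proof.
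\end{proof}

\end{document}
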